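\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
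\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{\vspace{-7mm}Optimal Leading Constants and Concentration in the\\Banach-Space Hanson--Wright Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}
\begin{abstract}
Bednorz, Martynek and Meller estimated the Gaussian width $W$ of a union of ellipsoids by an unspecified multiple of $H+B+\sqrt{DS}$. We find the best leading constants: with $\sigma^2=H^2+B^2$, one has $W\le\sigma+\sqrt{2DS}+21(\sigma DS)^{1/3}$, and neither $1$ nor $\sqrt2$ can be lowered. We also strengthen their Banach-space Hanson--Wright bound to a concentration inequality around the mean, for every Lipschitz function of the quadratic form. Its exponential term has the optimal scalar constant, and the expected norm enters the variance logarithmically instead of linearly. Both proofs rest on one estimate along the F\"ollmer process. An appendix determines the optimal power of the expected norm for chaoses of every order at least three.
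\end{abstract}

\section{The matrix-family estimate}

Let $\cA$ be a nonempty compact set of real $m\times d$ matrices, let $g\in\R^m$ and $h\in\R^d$ be independent standard Gaussian vectors, and write $\abs{\cdot}$ for the Euclidean norm. Put
\begin{align}
 W&=\Bigl(\E\sup_{A\in\cA}\abs{A^Tg}^2\Bigr)^{1/2},
 &S&=\E\sup_{A\in\cA}\abs{g^TAh},
 &B&=\sup_{\abs x\le1}\E\sup_{A\in\cA}\abs{g^TAx},\label{eq:WSB}\\
 H&=\sup_{A\in\cA}\norm A_{\HS},
 &D&=\sup_{A\in\cA}\norm A_{\op},
 &\sigma&=\sqrt{H^2+B^2}.\label{eq:HD}
\end{align}
Note that $D\le\sigma$. We use $C$ for numerical constants, not always the same, and abbreviate $a\le Cb$ to $a\lesssim b$.

\begin{theorem}\label{thm:main}
Every family $\cA$ satisfies
\begin{equation}
 \boxed{\quad W\le\sigma+\sqrt{2DS}+21\,(\sigma DS)^{1/3}\quad}
 \label{eq:main}
\end{equation}
and, for every $p>0$,
\begin{equation}
 W\le\frac S{\sqrt p}+\sqrt{\sigma^2+pD^2}.
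 \label{eq:pbound}
\end{equation}
If the matrices in $\cA$ are symmetric, then also
\begin{equation}
 W\le\sqrt{2DS}+C\sigma.
 \label{eq:sym}
\end{equation}
The coefficients $1$ of $\sigma$ and $\sqrt2$ of $\sqrt{DS}$ in \eqref{eq:main} are optimal: neither can be decreased, however much the other two coefficients are increased.
\end{theorem}

In particular,
\begin{equation}
 W\le\sigma+2\sqrt{DS},
 \qquad
 W\le(\sqrt2+\eps)\sqrt{DS}+C\eps^{-2}\sigma\quad(0<\eps\le1).
 \label{eq:linear}
\end{equation}
Bednorz, Martynek and Meller \cite[Theorem 1.1]{BMM} proved $W\lesssim H+B+\sqrt{DS}$, which settled Conjectures 2 and 24 of Adamczak, Lata\l a and Meller \cite{ALM}. They define $W$ by the first moment, which lies between our $W-D$ and $W$. Their constant comes from Maurer's chain rule \cite{Maurer}, and thus from the majorizing-measure theorem; neither is used here.

The second main result is Theorem~\ref{thm:banach}. It concerns a centered Gaussian quadratic form $X$ in a normed space, with $M=\E\norm X$. The bound of \cite{BMM} is $\norm X_{L_p}\lesssim M+\sqrt p\,\sigma+pD$, and Zhao \cite{Zhao1,Zhao2} has extended it to all orders. These results lose a constant factor in front of $M$. We show that, with probability at least $1-2e^{-t}$,
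\[
 \bigl|\,\norm X-M\,\bigr|\le2Dt+30\,\sigma\sqrt{t\log\bigl(e+DM/\sigma^2\bigr)}.
\]
Gaussian concentration combined with \cite{BMM} gives deviations of order $Dt+\sigma\sqrt{t(1+DM/\sigma^2)}$, so the dependence on $M$ improves exponentially. We do not know whether the logarithm, or the last term of \eqref{eq:main}, can be removed.

\section{A linear estimate along the F\"ollmer process}

Write $\cK(\xi)$ for the relative entropy of the law of a random vector $\xi$ with respect to the standard Gaussian measure. Suppose that $\xi\in\R^m$ and $\cK(\xi)<\infty$. With an independent standard Brownian bridge $(\beta_t)_{0\le t\le1}$, set
\[
 \xi_t=t\xi+\beta_t,\qquad
 v_t=\E\Bigl[\frac{\xi-\xi_t}{1-t}\Bigm|\cF_t\Bigr],\qquad
 I(t)=\E\abs{v_t}^2,
\]
where $(\cF_t)$ is the filtration of $(\xi_t)$. We need the following standard facts \cite{Follmer,Lehec,ELS}. The drift $(v_t)_{t<1}$ is a continuous square-integrable martingale, the process $Z_t=\xi_t-\int_0^tv_r\,dr$ is an $(\cF_t)$-Brownian motion, and
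\begin{equation}
 \cK(\xi_t/\sqrt t)=\frac12\int_0^tI(r)\,dr\qquad(0<t\le1).
 \label{eq:entropy}
\end{equation}
If $\xi$ has a positive $C^1$ density $\rho$ with respect to the Gaussian measure and $\nabla\log\rho(\xi)\in L_2$, then $v_t=\E[\nabla\log\rho(\xi)\mid\cF_t]$.

The martingale property and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}
 \E\abs{\xi_t-Z_t}^2=2\int_0^t(t-r)I(r)\,dr,
 \qquad
 \E\abs{\xi-Z_1}^2\le2\cK(\xi).
 \label{eq:transport}
\end{equation}
The second bound is Talagrand's transport inequality \cite{Talagrand}. The seminorm
\[
 N(x)=\E\sup_{A\in\cA}\abs{g^TAx}\qquad(x\in\R^d)
\]
is $B$-Lipschitz and $\E N(h)=S$. Hence every random vector $Y\in\R^d$ satisfies
\begin{equation}
 \E N(Y)\le S+B\sqrt{2\cK(Y)}.
 \label{eq:N}
\end{equation}

Now let $u\in\R^d$ be a square-integrable function of $\xi$. Given $\cF_t$, the law of $\xi$ has density proportional to $z\mapsto\exp\bigl((\ip{\xi_t}z-t\abs z^2/2)/(1-t)\bigr)$ with respect to its unconditional law. Therefore $u_t:=\E[u\mid\cF_t]=U(t,\xi_t)$ for a function $U$ that is smooth on $(0,1)\times\R^m$. Put
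\[
 \alpha(t)=\E\abs{u_t}^2,\qquad q(t)=\E\norm{\nabla_xU(t,\xi_t)}_{\HS}^2.
\]
It\^o's formula shows that $\alpha(t')-\alpha(t)=\int_t^{t'}q$ for $0<t<t'<1$. Thus
\begin{equation}
 \int_0^1q(t)\,dt\le\E\abs u^2,
 \qquad
 \int_0^1(1-t)q(t)\,dt\le\int_0^1\alpha(t)\,dt.
 \label{eq:q}
\end{equation}

\begin{lemma}[Linear estimate]\label{lem:key}
Let $A\in\cA$ be a Borel function of $\xi$. If $0<t<t+\eta\le1$ and $q(t)<\infty$, then
\begin{equation}
 \E\,\xi^TAu_t\le B\sqrt{\frac{\alpha(t)}\eta}+H\sqrt{q(t)}
 +\frac1\eta\int_t^{t+\eta}\E\,v_r^TAu_t\,dr.
 \label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
We split
\begin{equation}
 \xi=\frac{\beta_t}{1-t}+\frac{\xi-\xi_t}{1-t}.
 \label{eq:split}
\end{equation}
Given $\xi$, the matrix $A$ is fixed and $\beta_t$ is centered Gaussian with covariance $t(1-t)\,\mathrm{Id}$. Integration by parts yields
\[
 \E\,\frac{\beta_t^TAu_t}{1-t}
 =t\,\E\sum_{i,j}A_{ij}\,\partial_{x_i}U_j(t,\xi_t)\le H\sqrt{q(t)}.
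\]
For the other summand, use the bridge identity
$\E[\xi_{t+\eta}-\xi_t\mid\xi,\cF_t]=\eta(\xi-\xi_t)/(1-t)$. It gives
\[
 \E\,\frac{(\xi-\xi_t)^TAu_t}{1-t}
 =\frac1\eta\,\E\,(Z_{t+\eta}-Z_t)^TAu_t
 +\frac1\eta\int_t^{t+\eta}\E\,v_r^TAu_t\,dr.
\]
The Brownian increment is independent of $u_t$. After taking the supremum over $\cA$, the first term on the right is at most $\eta^{-1/2}\E N(u_t)\le B\sqrt{\alpha(t)/\eta}$.
\end{proof}

\begin{remark}[Related ideas]
In \eqref{eq:split}, one part is independent of $A$ and the other is, apart from the drift, independent of $u_t$. Zhao's Gaussian bridge \cite[Theorem 3.4]{Zhao2} is a splitting of this kind at one fixed noise level. Adding Gaussian noise to a maximizer at a cost in entropy, as we do next, is familiar from PAC-Bayesian bounds for tensor norms \cite{AdenAli}. Gaussian channels are used to study Gaussian widths in \cite{Zadik}.
\end{remark}

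\section{The two-parameter entropy comparison}

In this section we normalize $D=1$; the case $D=0$ is trivial. Choose a Borel maximizer $A=A(g)$ of $\abs{A^Tg}$ and put $y=A^Tg$, so that $\E\abs y^2=W^2$. Take a Brownian bridge $\beta$ in $\R^m$ and a Brownian motion $\omega$ in $\R^d$, independent of each other and of $g$. Define
\[
 g_r=rg+\beta_r,\qquad Y_s=sy+\omega_s,\qquad
 K(r,s)=\cK\bigl((g_r/\sqrt r,\,Y_s/\sqrt s)\bigr)
\]
for $0<r\le1$ and $s>0$, and let $K(0,s)=\cK(Y_s/\sqrt s)$.

We evaluate $K$ by the chain rule for relative entropy in two ways. Given $Y_s$, the process $(g_r)$ is the F\"ollmer process of the conditional law of $g$. Denote its drift by $v$ and its Brownian motion by $Z$; both depend on $s$, and $Z$ is independent of $Y_s$. With $I(r,s)=\E\abs{v_r}^2$, formula \eqref{eq:entropy} becomes
\begin{equation}
 K(r,s)=K(0,s)+\frac12\int_0^rI(t,s)\,dt.
 \label{eq:Kr}
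\end{equation}
Since $I(\cdot,s)$ is nondecreasing, $K(\cdot,s)$ is convex and nondecreasing.

For the second evaluation, condition on $g_r$, whose law is $N(0,r\,\mathrm{Id})$. The conditional relative entropy of $Y_s/\sqrt s$ is $sW^2/2$ minus the mutual information of $y$ and $Y_s$ given $g_r$. By the I-MMSE formula \cite{GSV}, this information equals $\frac12\int_0^s\E\abs{y-\E[y\mid g_r,Y_t]}^2\,dt$. Consequently,
\begin{equation}
 K(r,s)=\frac12\int_0^s\alpha(r,t)\,dt,
 \qquad \alpha(r,s):=\E\bigl|\E[y\mid g_r,Y_s]\bigr|^2,
 \qquad K(1,s)=\frac{sW^2}2.
 \label{eq:Ks}
\end{equation}

The link with $S$ is as follows. Independence of $g,\beta,\omega$ gives
\[
 \E\,g_r^TAY_s=rsW^2,\qquad \E\abs{AY_s}^2\le s(H^2+sW^2).
\]
Moreover, $\E Z_r^TAY_s\le\sqrt r\,\E N(Y_s)$. Writing $g_r=Z_r+(g_r-Z_r)$ and applying \eqref{eq:N}, we obtain
\begin{equation}
 rsW^2\le\sqrt{rs}\,\Bigl(S+B\sqrt{2K(0,s)}\Bigr)
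 +\bigl(\E\abs{g_r-Z_r}^2\bigr)^{1/2}\sqrt{s(H^2+sW^2)}.
 \label{eq:link}
\end{equation}
The constant $\sqrt2$ will come from showing that $K$ is small near $r=s=1/2$.

\begin{proposition}\label{prop:sharp}
For every family $\cA$,
\begin{equation}
 \boxed{\quad W^2\le2DS+10\,\sigma^{1/3}W^{5/3}.\quad}
 \label{eq:sharp}
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $W\ge8\sigma$. Then $\eta:=(\sigma/W)^{2/3}\le1/4$.

Apply Lemma~\ref{lem:key} conditionally on $Y_s$, with $\xi=g$ and $u=y$, and average over $Y_s$ using Jensen's inequality. The left side of \eqref{eq:key} at time $r$ becomes $\E\ip y{u_r}=\alpha(r,s)\le W^2$. Since $D=1$, we have $\E v_t^TAu_r\le\frac12(I(t,s)+\alpha(r,s))$. Together with \eqref{eq:Kr}, this gives, for almost every $r\in(0,1-\eta)$,
\begin{equation}
 \frac12\alpha(r,s)\le\frac{K(r+\eta,s)-K(r,s)}\eta
 +\frac{BW}{\sqrt\eta}+H\sqrt{q(r,s)}.
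 \label{eq:pde}
\end{equation}
Here $q(r,s)$ is the average of the conditional $q(r)$, so $\int_0^1q(r,s)\,dr\le W^2$ by \eqref{eq:q}.

For $0<s\le1/2$ put $r_s=1-\eta-s$, and integrate \eqref{eq:pde} over $0<r<r_s$. The last two terms contribute at most
\[
 \frac{(B+H)W}{\sqrt\eta}\le\frac{\sqrt2\,\sigma W}{\sqrt\eta}=\sqrt2\,\eta W^2.
\]
The difference quotient contributes at most $\eta^{-1}\int_0^\eta K(r_s+z,s)\,dz$, because $K\ge0$. By convexity and \eqref{eq:Ks},
\[
 K(r_s+z,s)-K(r_s,s)\le\frac z{1-r_s}K(1,s)\le\frac{zW^2}2
 \qquad(0\le z\le\eta).
\]
Therefore
\begin{equation}
 \frac12\int_0^{r_s}\alpha(r,s)\,dr\le K(r_s,s)+2\eta W^2.
 \label{eq:slice}
\end{equation}
Next integrate over $0<s<1/2$, and set $r_*=1/2-\eta\ge1/4$. By Fubini's theorem and \eqref{eq:Ks}, the integral of the left side of \eqref{eq:slice} is
\[
 \int_0^{r_*}K(r,\tfrac12)\,dr+\int_0^{1/2}K(r_s,s)\,ds.
\]
The second integral is finite and occurs on both sides. Cancelling it leaves
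\[
 \int_0^{r_*}K(r,\tfrac12)\,dr\le\eta W^2.
\]
Monotonicity now implies $K(0,\frac12)\le4\eta W^2$. For $s=1/2$, formulas \eqref{eq:transport} and \eqref{eq:Kr} also give
\[
 \E\abs{g_{r_*}-Z_{r_*}}^2
 =4\int_0^{r_*}\bigl(K(r,\tfrac12)-K(0,\tfrac12)\bigr)\,dr\le4\eta W^2.
\]
Insert these two bounds into \eqref{eq:link} with $r=r_*$ and $s=1/2$. As $B,H\le W/8$,
\[
 \Bigl(\frac14-\frac\eta2\Bigr)W^2
 \le\frac S2+\frac{\sqrt{8\eta}}{16}W^2+2\sqrt\eta\,W^2.
\]
Since $2\eta\le\sqrt\eta$, we conclude that $W^2\le2S+10\sqrt\eta\,W^2$, which is \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:pbound}]
Take $r=1$ and $s=p/W^2$ in \eqref{eq:link}. By \eqref{eq:transport}, \eqref{eq:Kr} and \eqref{eq:Ks},
\[
 2K(0,s)+\E\abs{g-Z_1}^2\le2K(1,s)=p.
\]
Dividing \eqref{eq:link} by $\sqrt s$ and using the Cauchy--Schwarz inequality gives
\[
 \sqrt p\,W\le S+\sqrt p\,\sqrt{B^2+H^2+p}.
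\]
This is \eqref{eq:pbound}, and the choice $p=S/D$ yields $W\le\sigma+2\sqrt{DS}$.

If $\sigma\ge\sqrt{DS}$, then $\sqrt{DS}\le(\sigma DS)^{1/3}$ and \eqref{eq:main} follows. Otherwise $W\le3\sqrt{DS}$. We may assume that $W>\sqrt{2DS}$, and dividing \eqref{eq:sharp} by $W$ gives
\[
 W\le\sqrt{2DS}+10\,\sigma^{1/3}(9DS)^{1/3}\le\sqrt{2DS}+21(\sigma DS)^{1/3}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of optimality]
For the symmetric family $\cA=\{e_ie_i^T:i\le n\}$ we have $D=H=1$, $B\le1$ and $W^2\sim2\log n$, whereas
\[
 S\le\E\max_{i\le n}\frac{g_i^2+h_i^2}2=\sum_{i\le n}\frac1i\sim\log n.
\]
Thus $\sigma$ and $(\sigma DS)^{1/3}$ are $o(W)$, and $\sqrt2$ cannot be decreased in \eqref{eq:main} or in \eqref{eq:sym}.

For the coefficient of $\sigma$, fix $a,b>0$. Index a family by $\tau\in\{-1,1\}^n$ through
\[
 A_\tau^T(x,x')=\Bigl(\frac{ax}{\sqrt n},\ \frac{b\sqrt{\pi/2}}n\ip\tau{x'}\Bigr),
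 \qquad x,x'\in\R^n.
\]
Then $W^2\ge a^2+b^2$ and $S\le a+b$, while $H\to a$, $B\to b$ and $D\to0$ as $n\to\infty$. Hence the term $\sqrt{H^2+B^2}$ is sharp for every limiting ratio $H/B$.
\end{proof}

Inequality \eqref{eq:sym} is proved in the next section, which uses only \eqref{eq:pbound} from the present one.

\section{Banach-space-valued quadratic forms}

Consider a symmetric $n\times n$ array $(a_{ij})$ in a real normed space $F$, and put
\[
 X(x)=\sum_{i,j}a_{ij}(x_ix_j-\delta_{ij}),\qquad X=X(g),\qquad M=\E\norm X.
\]
We may take $F$ to be the span of the $a_{ij}$, and we assume $F\ne\{0\}$. Let $\cA$ consist of the symmetric matrices $A_\varphi=(\varphi(a_{ij}))$, where $\varphi\in F^*$ and $\norm\varphi\le1$. By duality, its parameters are
\begin{align*}
 H&=\sup_{\sum x_{ij}^2\le1}\Bigl\|\sum_{i,j}a_{ij}x_{ij}\Bigr\|,
 &D&=\sup_{\abs x,\abs y\le1}\Bigl\|\sum_{i,j}a_{ij}x_iy_j\Bigr\|,\\
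 B&=\sup_{\abs x\le1}\E\Bigl\|\sum_{i,j}a_{ij}g_ix_j\Bigr\|,
 &S&=\E\Bigl\|\sum_{i,j}a_{ij}g_ih_j\Bigr\|.
\end{align*}
As in \cite{BMM}, the identity $2\sum a_{ij}g_ih_j=X(\frac{g+h}{\sqrt2})-X(\frac{g-h}{\sqrt2})$ shows that $S\le M$.

\begin{theorem}[Concentration around the mean]\label{thm:banach}
For every $1$-Lipschitz $f:F\to\R$ and every $t>0$,
\begin{equation}
 \boxed{\quad
 \PP\Bigl\{f(X)-\E f(X)>2Dt+30\,\sigma\sqrt{tL_t}\Bigr\}\le e^{-t},
 \qquad L_t=\log\Bigl(e+\frac{DM}{\sigma^2+tD^2}\Bigr).\quad}
 \label{eq:banach}
\end{equation}
In particular, $\Var f(X)\lesssim\sigma^2\log(e+DM/\sigma^2)$.
\end{theorem}

Applying the theorem to $-f$ bounds the lower tail. The term $2Dt$ is the one in the scalar inequality of Laurent and Massart \cite{LM}, and $X=g_1^2-1$ shows that the constant $2$ is optimal.

The proof bounds the entropy of the exponential tilts of $f(X)$. For $\kappa\ge0$, define
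\[
 \psi(\kappa)=5\sigma\sqrt{\log\Bigl(e+\frac W{\sigma+D\kappa}\Bigr)}.
\]

\begin{lemma}\label{lem:tilt}
Let $\phi\in C^1(\R^n)$ satisfy $\nabla\phi(x)=2A(x)x$ for a Borel map $A:\R^n\to\cA$. Let $0<\lambda<1/(2D)$, and let $\xi$ have density proportional to $e^{\lambda\phi}$ with respect to the Gaussian measure. Then $\kappa=\sqrt{2\cK(\xi)}$ satisfies
\begin{equation}
 \frac\kappa{2\lambda}\le D\kappa+\psi(\kappa).
 \label{eq:tilt}
\end{equation}
\end{lemma}

\begin{proof}
Since $\abs{\phi(x)-\phi(0)}\le D\abs x^2$, the vector $\xi$ is well defined and has Gaussian tails. Assume $\kappa>0$, and write $\theta=2\lambda$ and $A=A(\xi)$. For $u=\theta A\xi$ we have $u_t=v_t$, so $\alpha=I$ and $\int_0^1I=\kappa^2$. Put $I_*=\E\abs u^2$. Then $I(t)\le I_*$. Decomposing $\xi=Z_1+(\xi-Z_1)$ and using \eqref{eq:transport}, we get
\begin{equation}
 \kappa\le\sqrt{I_*}\le\theta(W+D\kappa)\le\theta W+\kappa.
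 \label{eq:fisher}
\end{equation}

As $A$ is symmetric, $I(t)=\E\ip u{v_t}=\theta\,\E\xi^TAv_t$. Lemma~\ref{lem:key} with $\eta=1-t$ therefore gives
\begin{equation}
 \frac{\kappa^2}\theta\le
 \E\int_0^1\bar v_t^TAv_t\,dt
 +\int_0^1\Bigl(B\sqrt{\frac{I(t)}{1-t}}+H\sqrt{q(t)}\Bigr)dt,
 \qquad \bar v_t=\frac1{1-t}\int_t^1v_r\,dr.
 \label{eq:two-terms}
\end{equation}

The first term is controlled by a pathwise identity. Almost every path of $v$ is continuous and bounded, and $\frac d{dt}\bar v_t=(\bar v_t-v_t)/(1-t)$. For a symmetric matrix $P$, it follows that
\[
 \frac d{dt}\bigl[(1-t)\bar v_t^TP\bar v_t\bigr]=\bar v_t^TP\bar v_t-2\bar v_t^TPv_t,
\]
and hence
\[
 2\int_0^1\bar v_t^TPv_t\,dt=\bar v_0^TP\bar v_0+\int_0^1\bar v_t^TP\bar v_t\,dt.
\]
Take $P=D\,\mathrm{Id}-A$, which is positive semidefinite and does not depend on $t$. The right side is nonnegative, so the martingale property yields
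\[
 \E\int_0^1\bar v_t^TAv_t\,dt\le D\int_0^1\E\ip{\bar v_t}{v_t}\,dt=D\kappa^2.
\]

Split the second integral in \eqref{eq:two-terms} at $1-\delta$, where $\delta=\kappa^2/I_*\le1$. By \eqref{eq:q}, $\int_0^1(1-t)q\le\kappa^2$ and $\int_0^1q\le I_*$. The Cauchy--Schwarz inequality bounds the part over $[0,1-\delta]$ by $(B+H)\kappa\sqrt{\log(1/\delta)}$. The part over $[1-\delta,1]$ is at most $(2B+H)\sqrt{\delta I_*}=(2B+H)\kappa$. With \eqref{eq:fisher}, this proves
\[
 \frac\kappa\theta-D\kappa
 \le\sqrt2\,\sigma\Bigl(2+\sqrt{2\log(1+\theta W/\kappa)}\Bigr)
 \le5\sigma\sqrt{\log(e+\theta W/\kappa)}.
\]
If $\kappa/\theta\ge\sigma+D\kappa$, the right side is at most $\psi(\kappa)$. In the opposite case \eqref{eq:tilt} holds because $\psi\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Mollification preserves the Lipschitz constant and approximates $f$ uniformly, so we may assume that $f\in C^1$. The function $\phi(x)=f(X(x))$ satisfies the hypothesis of Lemma~\ref{lem:tilt} with $A(x)=A_{f'(X(x))}$. We may also assume that it is not constant.

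We follow the Herbst argument. For $0\le\lambda<1/(2D)$, let $\Lambda(\lambda)=\log\E e^{\lambda\phi(g)}$, and let $\kappa=\kappa(\lambda)$ be as in the lemma. Then $\kappa^2/2=\lambda\Lambda'-\Lambda$. In particular $\kappa$ is increasing, and \eqref{eq:tilt} gives
\[
 \Lambda''=\frac{\kappa\kappa'}\lambda\le2\bigl(D\kappa+\psi(\kappa)\bigr)\kappa'
 \qquad(\lambda>0).
\]
Thus $\Lambda'\le\E\phi(g)+D\kappa^2+2\int_0^\kappa\psi$. By Chernoff's bound, with probability at least $1-e^{-t}$,
\[
 \phi(g)\le\frac{\Lambda+t}\lambda
 \le\E\phi(g)+D\kappa^2+\frac{t-\kappa^2/2}\lambda+2\int_0^\kappa\psi.
\]
If possible, choose $\lambda$ with $\kappa=\sqrt{2t}$. Otherwise $\kappa<\sqrt{2t}$ throughout, and we let $\lambda\to1/(2D)$. In either case,
\begin{equation}
 \PP\Bigl\{\phi(g)-\E\phi(g)>2Dt+2\int_0^{\sqrt{2t}}\psi\Bigr\}\le e^{-t}.
 \label{eq:tail}
\end{equation}

For $0<z\le1$ we have $\psi(z\kappa)\le\psi(\kappa)\sqrt{1+\log(1/z)}$, whence $\int_0^\kappa\psi\le\sqrt2\,\kappa\psi(\kappa)$. Put $b=DM/(\sigma^2+tD^2)$. The first bound in \eqref{eq:linear} and $S\le M$ imply
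\[
 e+\frac W{\sigma+D\sqrt{2t}}\le e+1+2\sqrt b\le(e+b)^2.
\]
Therefore $2\int_0^{\sqrt{2t}}\psi\le20\sigma\sqrt{2tL_t}$, and \eqref{eq:tail} gives \eqref{eq:banach}. Integrating the tails of $\pm f(X)$ gives the variance bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sym}]
Let $\cA$ be a family of symmetric matrices with $D>0$, and let $\mu$ be a median of $\sup_A\abs{Ag}$. Gaussian concentration gives $W\le\mu+CD$, so we may assume that $\mu^2\ge2DS$.

Regard $(g^TAh)_{A\in\cA}$ as a centered quadratic form in $(g,h)$ with values in $C(\cA)$. Its matrices form the absolutely convex hull of the matrices $\frac12\bigl(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\bigr)$. Its expected norm is $S$, its operator parameter is $D/2$, and its parameter $\sigma$ is at most that of $\cA$. Set $z=\mu/D$ and $t=(z+3)^2/2\ge S/D$. For this $t$, the logarithm in \eqref{eq:banach} is at most $\log(e+2)$, so
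\[
 \PP\Bigl\{\sup_A\abs{g^TAh}>S+Dt+C\sigma\sqrt t\Bigr\}\le e^{-t}.
\]
On the other hand, conditioning on $g$ shows that
\[
 \PP\Bigl\{\sup_A\abs{g^TAh}\ge\mu z\Bigr\}
 \ge\frac12\PP\{\abs{h_1}\ge z\}\ge\frac{e^{-(z+1)^2/2}}{\sqrt{2\pi}}>e^{-t}.
\]
Hence $\mu z\le S+Dt+C\sigma\sqrt t$. Multiply by $2D$ and use $D\le\sigma$ to get $\mu^2\le2DS+C\sigma\mu+C\sigma^2$. This implies \eqref{eq:sym}.
\end{proof}

\begin{remark}[Comparison with the moment bound]
With $z=M/(\sigma\sqrt t)$ and $0<\eps\le1$, we have
\[
 \sqrt{L_t}\le\sqrt{\log(e+z)}\le\eps z+2\sqrt{\log(e/\eps)}.
\]
After rescaling $\eps$, Theorem~\ref{thm:banach} gives
\[
 \PP\Bigl\{\norm X>(1+\eps)M+C\sigma\sqrt{t\log(e/\eps)}+2Dt\Bigr\}\le e^{-t}.
\]
The case $\eps=1$ recovers \cite[Theorem 4.1]{BMM}, since the diagonal coefficients change $B$ by at most $H$. The classical deviation term $\sqrt t\,W$ (see \cite{AG,ALM}), estimated by \cite{BMM}, gives the factor $1+\eps$ only at the price of a term of order $Dt/\eps$.
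\end{remark}

\begin{remark}[What remains open]
Two cleaner statements suggest themselves: $W\le\sigma+\sqrt{2DS}$ for all families, and \eqref{eq:banach} with a numerical constant in place of $L_t$. We have neither a proof nor a counterexample for either. The appendix shows that from order three on, the fluctuations do involve a power of $M$.
\end{remark}

\appendix
\section{Concentration for chaoses of higher order}\label{app:higher}

Fix $k\ge3$, a $k$-linear map $a:(\R^n)^k\to F$, and independent standard Gaussian vectors $g^1,\dots,g^k$. Put $X=a(g^1,\dots,g^k)$ and $M=\E\norm X$. For a nonempty $J\subset\{1,\dots,k\}$ and a partition $\cP$ of $J$, let
\[
 a_\cP=\sup\E\Bigl\|a\Bigl(\bigotimes_{Q\in\cP}x_Q,\ (g^l)_{l\notin J}\Bigr)\Bigr\|,
 \qquad
 R_p=\sum_{J\ne\emptyset}\sum_{\cP}p^{\abs\cP/2}a_\cP.
\]
The supremum is over Euclidean unit vectors $x_Q\in(\R^n)^{\otimes Q}$. Constants in this appendix may depend on $k$, and $\norm\cdot_p$ is the $L_p$ norm. The estimate $\norm X_p\lesssim M+R_p$ was conjectured in \cite{ALM2} and proved in \cite{Zhao1,Zhao2}. It has the following sharp refinement.

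\begin{theorem}\label{thm:higher}
For every $1$-Lipschitz $f:F\to\R$ and every $p\ge1$,
\begin{equation}
 \boxed{\quad\norm{f(X)-\E f(X)}_p\lesssim R_p\Bigl(1+\frac M{R_p}\Bigr)^{1-2/k}.\quad}
 \label{eq:higher}
\end{equation}
The exponent $1-2/k$ cannot be decreased, even when $f$ is the norm.
\end{theorem}

\begin{proof}
We may assume that $p\ge2$, that $F$ is finite-dimensional and that $f\in C^1$. Write $\phi(g)=f(X)$, and let $(P_t)$ be the Ornstein--Uhlenbeck semigroup. We use two known inequalities. The first is the Maurey--Pisier inequality \cite{Pisier}, with the rotation stopped at the angle $\arccos e^{-t}$:
\begin{equation}
 \norm{\chi-P_t\chi}_p\lesssim\sqrt{p\min(t,1)}\,\norm{\nabla\chi}_p\qquad(0<t\le\infty).
 \label{eq:pisier}
\end{equation}
The second is Lata\l a's theorem \cite[Theorem 1]{Latala}. For a real multilinear form $b$ with slots $J$, it gives
\begin{equation}
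 \norm{b((g^l)_{l\in J})}_p\lesssim\sum_\cP p^{\abs\cP/2}b_\cP,
 \label{eq:latala}
\end{equation}
where $\cP$ runs over the partitions of $J$ and $b_\cP$ is defined like $a_\cP$.

Let $0<t\le1$, $\rho=e^{-t}$ and $\tau=\sqrt{1-\rho^2}$. Write $g=\rho x+\tau z$ with independent standard Gaussian vectors $x,z$. Then $\zeta=\tau x-\rho z$ is standard Gaussian and independent of $g$, and $g=(z+\rho\zeta)/\tau$; this is the analogue of \eqref{eq:split}. With the real form $T_g=f'(X)\circ a$, the gradient in the first slot is
\[
 \nabla_1P_t\phi(x)=\rho\,\E\bigl[T_g(\cdot,g^2,\dots,g^k)\mid x\bigr]
 =\tau^{1-k}\sum_{J\ni1}\rho^{\abs J}\,
 \E\bigl[T_g(\cdot,\zeta^{J\setminus\{1\}},z^{J^c})\mid x\bigr].
\]
In the term indexed by $J$, first average over $z^{J^c}$ with $x$ and $z^J$ fixed. The result is $b(\cdot,\zeta^{J\setminus\{1\}})$, where the form $b$ depends only on $(g^J,x^{J^c})$. So $b$ is independent of $\zeta^J$. Also $b_\cP\le a_\cP$ for all partitions of $J$, because $\norm{f'}\le1$. Integrating in $\zeta^1$ and applying \eqref{eq:latala} conditionally, we find
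\[
 \sqrt p\,\norm{b(\cdot,\zeta^{J\setminus\{1\}})}_p\lesssim\norm{b(\zeta^J)}_p\lesssim R_p.
\]
The other slots are treated in the same way, and Jensen's inequality yields
\[
 \sqrt p\,\norm{\nabla P_t\phi}_p\lesssim t^{(1-k)/2}R_p.
\]
By \eqref{eq:pisier}, $\norm{P_t\phi-P_{2t}\phi}_p\lesssim t^{1-k/2}R_p$ for $t\le1$, and $\norm{P_t\phi-\E\phi}_p\lesssim R_p$ for $1/2\le t\le1$. Since $k\ge3$, summation over dyadic times is geometric and gives
\begin{equation}
 \norm{P_t\phi-\E\phi}_p\lesssim t^{1-k/2}R_p\qquad(0<t\le1).
 \label{eq:smooth}
\end{equation}

When $f$ is the norm, multilinearity and convexity give $\phi\le e^kP_1\phi$. So \eqref{eq:smooth}, which passes to uniform limits of $f$, reproves $\norm X_q\lesssim M+R_q$. Return to a general $f$. We have $\abs{\nabla_1\phi}\le\sup_{\abs x\le1}\norm{a(x,g^2,\dots,g^k)}$, and likewise in the other slots. Integrating in one slot at a time gives $\sqrt q\,\norm{\nabla\phi}_q\lesssim\norm X_q$. Take $q=p/t$, so that $R_q\le t^{-k/2}R_p$. Then \eqref{eq:pisier} implies
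\[
 \norm{\phi-P_t\phi}_p\lesssim\sqrt{pt}\,\norm{\nabla\phi}_q\lesssim tM+t^{1-k/2}R_p.
\]
Add \eqref{eq:smooth} and choose $t=\min\{1,(R_p/M)^{2/k}\}$ to obtain \eqref{eq:higher}.

For optimality, take $F=\ell_\infty^n$ and $X=(g_i^1\cdots g_i^k)_{i\le n}$ with $n$ large. Every $a_\cP$ is at most $1$, with equality for $J=\{1,\dots,k\}$. Thus $R_2\asymp1$, while $M\asymp(\log n)^{k/2}$. Choose $s$ so that the set $E=\{x\in\R^k:\abs{x_1\cdots x_k}>s\}$ has Gaussian measure $1/n$. Then $s\asymp(\log n)^{k/2}$ and $\PP\{\norm X\le s\}\ge1/4$.

At least half of the measure of $E$ lies in the ball $\abs x^2\le C\log n$. On this ball, dilation by $1+1/\log n$ changes the Gaussian density by a bounded factor. Hence the dilate of $E$ has measure $\gtrsim1/n$, and
\[
 \PP\{\norm X>s+s/\log n\}\gtrsim1.
\]
The standard deviation of $\norm X$ is therefore $\gtrsim s/\log n\asymp M^{1-2/k}$.
\end{proof}

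\end{document}
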